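\documentclass[a4paper,10pt]{amsart}

\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
\let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{mainlemma}[subsection]{Main lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{remarks}[subsection]{Remarks}

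\title[Universality of weighted bounds]{Universality of weighted bounds for fractional maximal operators in a hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the centred Hardy--Littlewood and fractional maximal operators on a Gromov hyperbolic space of purely exponential growth, such as the hyperbolic plane or a regular tree. We prove that their one-weight weak-type problem and their two-weight strong-type problem are universal. Every supremum of countably many positive operators on $\ell^p$ can be written, entry by entry, into an explicit weight, in such a way that its norm is recovered from the weighted norm of the maximal operator. All these weights satisfy the testing conditions of Muckenhoupt and Sawyer uniformly, even with arbitrary measurable sets in place of balls. The result holds in each space of the class.
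\end{abstract}

\maketitle

\section{Introduction}

The Riesz potential and the fractional maximal operator on $\R^n$ are given by
\[I_\alpha f(x)=\int_{\R^n}\frac{f(y)\,dy}{|x-y|^{n-\alpha}},\qquad \sup_{r>0}\,r^{\alpha-n}\int_{B(x,r)}|f|.\]
Their weighted theory rests on the principle that a norm inequality can be checked on a few special functions. For one weight, and for weak-type maximal inequalities, the criteria are those of Muckenhoupt and Wheeden \cite{Mu,MW}. For two weights they are the testing conditions of Sawyer \cite{Sa82,Sa88}. Lacey, Moen, P\'erez and Torres \cite{LMPT} used testing to reduce the sharp weighted bound for $I_\alpha$ to weak-type estimates, and Kairema \cite{K13,K14} established both the testing theorems and the sharp bound in every space of homogeneous type. We ask whether the principle survives in the model spaces where doubling fails.

\subsection{Maximal operators in spaces of exponential growth}
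Str\"omberg \cite{St} proved the weak type $(1,1)$ of the centred maximal operator on noncompact symmetric spaces. Building on Naor and Tao \cite{NT}, Ombrosi, Rivera-R\'ios and Safe \cite{ORS,OR} began the weighted theory on regular trees. Antezana and Ombrosi \cite{AO} carried it to real hyperbolic spaces, Ganguly, Rana and Sarkar \cite{GRS} to harmonic $NA$ groups, and Ghosh and Rela \cite{GR} to fractional maximal operators. This work gives sufficient conditions. It also shows that the classical conditions over balls are the wrong ones, and that the weak and strong types have different weights.

What is the right condition? For the one-weight strong type on regular trees, Yang, Yuan and Zhang \cite{YYZ} recently found a characterization of Muckenhoupt type; for hyperbolic spaces see Rana \cite{Ra}. As far as we know, the weak-type problem and the two-weight problem have remained open. In $\R^n$ the former is the easiest of all, being settled by a covering lemma.

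We show that in a hyperbolic space each of these two problems contains the boundedness problem of \emph{every} maximal operator
\begin{equation}\label{eq:Ma}
\cM_ax(i)=\sup_j\sum_l a_{ijl}|x_l|,\qquad a\colon\N^3\to[0,1],
\end{equation}
on $\ell^p$. The answer is thus a negative one. We give no new criterion, and we cannot exclude criteria as complicated as the inequality itself. We prove that any criterion, applied to one explicit family of weights, would decide the boundedness of all the operators \eqref{eq:Ma}, and that testing on all measurable sets does not suffice. We also answer a question of \cite{AO}; see Remark~\ref{rem:AO}.

Some ingredients are familiar. Splitting a sphere in a tree according to levels is used in \cite{NT,OR}. Placing a matrix inside a convolution by means of lacunary sets is an old device; cf.\ \cite{Va}. The obstruction we find is a Carleson embedding for sequence-valued functions, and the failure of testing for infinite-dimensional Carleson embeddings goes back to Nazarov, Treil and Volberg \cite{NTV}, although we do not use their example. The new point is that a single scalar weight can make the spheres act as arbitrary convolutions in the radial variable.

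\bigskip\noindent
The theorem is stated in Section~\ref{sec:main}, and Section~\ref{sec:range} explains the range of orders. The proof consists of three reductions: from the space to a tree, from the weak type to a two-weight estimate, and from that estimate to convolutions on $\Z$. The last section encodes \eqref{eq:Ma} by convolutions.

\section{Preliminaries}

\subsection{Set-up}\label{subsec:setup}
Let $(X,\rho)$ be a proper geodesic metric space with a Radon measure $\mu$. Balls are closed. The Gromov product is $(x|y)_o=\frac12(\rho(x,o)+\rho(y,o)-\rho(x,y))$. We assume that, for some $\delta\ge0$ and $h>0$,
\begin{equation}\label{eq:hyp}
(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta\quad\text{and}\quad \mu(B(x,r))\approx e^{hr}
\end{equation}
for all $o,x,y,z\in X$ and $r\ge1$. We also assume local doubling: $\mu(B(x,2r))\lesssim\mu(B(x,r))$ for $x\in\operatorname{supp}\mu$ and $r\le1$.

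Examples are the noncompact symmetric spaces of rank one, the rooted $k$-ary trees with $k\ge2$, and the Cayley graphs of non-elementary hyperbolic groups \cite{Co}. A graph is viewed as a metric graph with the counting measure on its vertices.

Throughout, $1<p<\infty$. Implicit constants may depend on $X$, on $p$ and on the order $\gamma$ below, but never on the array $a$. Since $L^{p,\infty}$ is normable, we use the triangle inequality in it for infinite sums.

\begin{lemma}\label{lem:schur}
Let $o,x\in X$.

(i) For integers $m,n\ge0$, the set $E_{m,n}=\{y\colon m\le(o|y)_x<m+1,\ n\le(o|x)_y<n+1\}$ has measure $\lesssim e^{hn}$.

(ii) If $\lambda>h/2$, the operator $Gf(x)=\int e^{-\lambda\rho(x,y)}f(y)\,d\mu(y)$ is bounded on $L^p(e^{(p/2-1)h\rho(o,\cdot)})$, uniformly in $o$.
\end{lemma}

\begin{proof}
We use the identities
\begin{equation}\label{eq:ident}
\rho(x,y)=(o|x)_y+(o|y)_x,\qquad \rho(o,y)-\rho(o,x)=(o|x)_y-(o|y)_x.
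\end{equation}
If $E_{m,n}\ne\emptyset$, then $m\le\rho(o,x)$. Let $z$ lie on a geodesic from $x$ to $o$, at distance $m$ from $x$. For $y\in E_{m,n}$ we have $(z|y)_x\ge m-\delta$, and so $\rho(z,y)\le n+2+2\delta$. This proves (i).

Put $\psi=e^{-h\rho(o,\cdot)/2}$. By (i) and \eqref{eq:ident},
\[G\psi\lesssim\psi\sum_{m,n}e^{-\lambda(m+n)}e^{-h(n-m)/2}e^{hn}\lesssim\psi .\]
For $f\ge0$, H\"older's inequality gives $(Gf)^p\lesssim\psi^{p-1}G(f^p\psi^{1-p})$. Multiply by $\psi^{2-p}$, integrate, and use the symmetry of $G$ to obtain $\int(Gf)^p\psi^{2-p}\lesssim\int f^p\psi^{2-p}$.
\end{proof}

\subsection{Trees in a hyperbolic space}
In a rooted tree, $d$ is the graph distance and $|z|$ is the distance from the root.

\begin{lemma}\label{lem:embed}
For every sufficiently large $R$, the vertices of the rooted ternary tree can be identified with points of $X$, at mutual distances greater than $2$, so that
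\[|\rho(z,z')-R\,d(z,z')|\le2R .\]
\end{lemma}

\begin{proof}
Fix $o\in X$. By Lemma~\ref{lem:schur}(i), the points $y\in B(x,r)$ with $(o|x)_y<r-s$ have measure
\[\lesssim\sum_{n\le r-s}(r-n+1)e^{hn}\lesssim(s+1)e^{h(r-s)}.\]
Fix $s$ so that this is at most $\frac12\mu(B(x,r))$ for all $x$ and all $r\ge s$.

Place the root at $o$. Suppose that a vertex of level $n$ has been placed at $x$, with $\rho(o,x)=nR$, and take $r=R+2s$. For large $R$, a ball of radius $R/2$ has measure less than $\frac14\mu(B(x,r))$. Hence there are three points $y\in B(x,r)$ with $(o|x)_y\ge r-s$ and with mutual distances at least $R/2$. By \eqref{eq:ident}, $0\le\rho(o,y)-(n+1)R\le2s$. Move each of them along a geodesic towards $o$ until its distance from $o$ is $(n+1)R$, and place the children of $x$ there. Distinct children $y,y'$ then satisfy
\[(x|y)_o\ge nR-2s,\qquad (y|y')_o\le(n+1)R-R/4+2s .\]

Let $R>16s+12\delta+8$. By \eqref{eq:hyp} and induction on $d(x,z)$, we have $(x|z)_o\ge|x|R-2s-\delta$ whenever $z$ descends from $x$. Suppose that $x$, of level $n$, is the last common ancestor of $z$ and $z'$. Then $(z|z')_o\ge nR-2s-2\delta$. If $x\in\{z,z'\}$, also $(z|z')_o\le nR$. Otherwise $z,z'$ descend from distinct children $y,y'$ of $x$, and
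\[\min\{(y|z)_o,(z|z')_o,(z'|y')_o\}\le(y|y')_o+2\delta<(n+1)R-2s-\delta .\]
The minimum must therefore be $(z|z')_o$. In all cases $|(z|z')_o-nR|\le R$, which is the asserted estimate. Finally, siblings are at least $R/2-4s$ apart, and all other pairs are at least $R$ apart.
\end{proof}

\section{Fractional maximal operators and the main result}\label{sec:main}

For $0\le\gamma<1$ and $x\in\operatorname{supp}\mu$, put
\[A_rf(x)=\mu(B(x,r))^{\gamma-1}\int_{B(x,r)}f\,d\mu,\qquad M_\gamma f=\sup_{r>0}A_r|f|,\qquad\lambda=(1-\gamma)h.\]
Thus $M_0$ is the Hardy--Littlewood maximal operator.

\begin{remark}
For $\gamma>0$, the operator $M_\gamma$ is dominated by the fractional integral $T_\gamma$ with kernel $\mu(B(x,\rho(x,y)))^{\gamma-1}$. In the half-space model of $\mathbb H^n$,
\[\mu(B(x,\rho(x,y)))\approx(x_ny_n)^{1-n}\,|x-y|^n(x_n+|x-y|)^{n-2}.\]
After a change of weights, $T_\gamma$ is therefore comparable to the operator of \cite{K14} on the space of homogeneous type $(\R^n_+,|\cdot|,x_n^{n-2}dx)$. Its two-weight strong-type inequalities are governed by the testing theorem of \cite{K13}. One might expect the smaller operator $M_\gamma$ to be no harder.
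\end{remark}

Let $w$ be a weight, that is, a positive locally integrable function, and let $\sigma=w^{1-p'}$. Given a function $0\le u\le1$, we treat two target spaces at once:
\begin{equation}\label{eq:Y}
Y=L^{p,\infty}(w)\qquad\text{or}\qquad Y=L^p(uw).
\end{equation}
Define
\[\fN_Y(w)=\|M_\gamma\|_{L^p(w)\to Y},\qquad
\fS_Y(w)=\sup_{0\le\theta\le1}\frac{\|M_\gamma(\theta\sigma)\|_Y}{(\int\theta\sigma\,d\mu)^{1/p}},\qquad
\fA_Y(w)=\sup_r\|A_r\|_{L^p(w)\to Y},\]
where $\theta$ runs over the measurable functions with $0<\int\theta\sigma\,d\mu<\infty$. Both $\fS_Y$ and $\fA_Y$ are at most $\fN_Y$. The constant $\fS_Y$ controls Sawyer's test on all measurable sets. By duality, $\fA_Y$ controls the dual test for all the averages on all measurable sets. We write $\|\cM_a\|\in[0,\infty]$ for the norm of \eqref{eq:Ma} on $\ell^p$.

\begin{theorem}\label{thm:main}
Let $X$ be as in \ref{subsec:setup}, $0\le\gamma<1/2$ and $1<p<\infty$. There exist a function $u\colon X\to[0,1]$ and weights $w_a$, one for each array $a\colon\N^3\to[0,1]$, such that the following holds for both spaces \eqref{eq:Y} with $w=w_a$.
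\begin{enumerate}
\item[(i)] The weight is a product of factors, each of which involves at most one entry:
\[w_a(x)=w_*(x)\prod_{(i,j,l)\in I(x)}\omega_{ijl}(x,a_{ijl}).\]
The finite sets $I(x)$ and the positive functions $w_*,\omega_{ijl}$ do not depend on $a$.
\item[(ii)] $\fN_Y(w_a)\approx1+\|\cM_a\|$.
\item[(iii)] $\fS_Y(w_a)+\fA_Y(w_a)\lesssim1$.
\end{enumerate}
\end{theorem}

Taking $a\equiv1$, we obtain:

\begin{corollary}
There is a weight $w$ for which all the averages $A_r$ are uniformly of weak type $(p,p)$, and $\|M_\gamma(\chi_E\sigma)\|_{L^{p,\infty}(w)}\lesssim\sigma(E)^{1/p}$ for every measurable $E$, but $M_\gamma$ does not map $L^p(w)$ to $L^{p,\infty}(w)$. Sawyer's two-weight theorem fails in the same way.
\end{corollary}

\begin{remarks}
\textit{1.} Property (i) is what gives (ii) its content. The construction merely records the entries of $a$, and uses no information about $\|\cM_a\|$.

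\textit{2.} The restriction $a\le1$ is a normalization, since $\sup a\le\|\cM_a\|$. The operators \eqref{eq:Ma} include all non-negative matrices with entries at most $1$. By taking direct sums, they also express the uniform boundedness of any sequence of maximal operators on finite measure spaces, for instance of suitably normalized discrete Kakeya maximal operators.
\end{remarks}

\section{A preliminary result}\label{sec:range}

Apart from the endpoint $\gamma=1/2$, which we do not treat, Theorem~\ref{thm:main} covers all orders for which the one-weight problem is not void.

\begin{proposition}
If $M_\gamma\colon L^p(w)\to L^{p,\infty}(w)$ is bounded for some weight $w$, then $\gamma\le1/2$.
\end{proposition}

\begin{proof}
Write $B_r=B(o,r)$ for $r\ge1$. Since $M_\gamma\chi_{B_1}\gtrsim e^{-\lambda r}$ on $B_r$, we have $w(B_r)^{1/p}\le C_we^{\lambda r}$. Since $M_\gamma\chi_{B_r}\gtrsim e^{(h-\lambda)r}$ on $B_1$, we have $e^{(h-\lambda)r}\le C_ww(B_r)^{1/p}$. Letting $r\to\infty$ gives $h\le2\lambda$.
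\end{proof}

From now on $\gamma<1/2$, so that $\lambda>h/2$, and all operators are applied to non-negative functions.

\section{First steps of the proof: reduction to a tree}

Fix $R>\delta$ as in Lemma~\ref{lem:embed}, so large that
\[k:=e^{\lambda R}\ge4^p.\]
Let $\cB$ be the binary tree of finite words in $\{0,1\}$. Attach to every $z\in\cB$ a ray with vertices $(z,m)$, $m\ge0$, where $(z,0)=z$. The resulting tree $\cT$ is a subtree of the ternary tree, so we regard it as a subset of $X$. On $\cT$ we use the counting measure and the operators
\[A_rf(x)=k^{-r}\sum_{d(x,y)\le r}f(y)\quad(r\in\Z),\qquad Mf=\sup_rA_rf.\]
The spaces $Y$ and the constants $\fN_Y,\fS_Y,\fA_Y$ are defined as before.

\begin{proposition}[The result on the tree]\label{prop:tree}
The assertions of Theorem~\ref{thm:main} hold for $M$ on $\cT$, with weights such that $w_a(x)\approx w_a(y)$ whenever $d(x,y)=1$.
\end{proposition}

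\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:tree}]
Let $w=w_a$ and $u$ be given by the Proposition. For $x\in X$, let $\hat x$ be a nearest vertex of $\cT$, chosen measurably. Put
\[\bar w(x)=w(\hat x)\,e^{(p/2-1)h\rho(x,\hat x)},\qquad\bar u(x)=u(\hat x).\]
Then $\bar\sigma(x)=\sigma(\hat x)e^{(p'/2-1)h\rho(x,\hat x)}$, and (i) is inherited. Let $\bar Y$ be the target space on $X$ corresponding to $Y$. It suffices to show that $\fN_Y(w)\lesssim\fN_{\bar Y}(\bar w)$, and that each of the three constants of $\bar w$ is at most a multiple of one plus the same constant of $w$.

The balls $B(z,1)$, $z\in\cT$, are disjoint, and $\hat x=z$ on $B(z,1)$. If $f=\sum_zg(z)\chi_{B(z,1)}$, then $\|f\|_{L^p(\bar w)}\approx\|g\|_{\ell^p(w)}$ and $M_\gamma f\gtrsim Mg(z)$ on $B(z,1)$. This gives the lower bound.

\textit{Step 1: Distances.} We claim that $(x|z)_{\hat x}\le8R$ for $x\in X$ and $z\in\cT$. Since $\hat x$ is nearest, $(x|z)_{\hat x}\le\frac12\rho(\hat x,z)$, which is at most $7R$ if $d(\hat x,z)\le12$. Otherwise let $z'$ lie on the path from $\hat x$ to $z$, with $d(\hat x,z')=12$. Then $(x|z')_{\hat x}\le7R$ and $(z|z')_{\hat x}\ge9R$, so the claim follows from \eqref{eq:hyp}.

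Suppose now that $\rho(\hat x,\hat y)>17R$. Then $(y|\hat y)_{\hat x}=\rho(\hat x,\hat y)-(y|\hat x)_{\hat y}>9R$, while $(x|\hat y)_{\hat x}\le8R$. Hence $(x|y)_{\hat x}\le9R$. Together with $(y|\hat x)_{\hat y}\le8R$, this gives
\begin{equation}\label{eq:far}
\rho(x,y)\ge\rho(x,\hat x)+\rho(\hat x,\hat y)+\rho(\hat y,y)-34R .
\end{equation}
In particular $\rho(\hat x,\hat y)\le\rho(x,y)+34R$ for all $x,y$, so $\bar w(x)\approx\bar w(y)$ when $\rho(x,y)\le1$.

\textit{Step 2: The near part.} The operator
\[Hf(x)=\sup_{r\le1}A_rf(x)+\int_{\rho(\hat x,\hat y)\le17R}e^{-\lambda\rho(x,y)}f(y)\,d\mu(y)\]
is bounded on $L^p(\bar w)$. For the first term, use Step 1 and the unweighted maximal theorem, which holds by local doubling. For the second, note that the sets $V_z=\{y\colon\rho(\hat y,z)\le17R\}$ have bounded overlap, and that $\bar w\approx w(z)e^{(p/2-1)h\rho(z,\cdot)}$ on $V_z$. Apply Lemma~\ref{lem:schur}(ii) to $f\chi_{V_z}$ with $o=z$, and sum the $p$th powers over $z$.

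\textit{Step 3: The far part.} Let $X_n=\{y\colon n\le\rho(y,\hat y)<n+1\}$ and $X_n(z)=\{y\in X_n\colon\hat y=z\}$, and put
\[f_n(z)=e^{-\lambda n}\int_{X_n(z)}f\,d\mu .\]
By \eqref{eq:far} and Lemma~\ref{lem:embed}, for $x\in X_m$ and $r>0$,
\begin{equation}\label{eq:pointX}
A_rf(x)\lesssim Hf(x)+e^{-\lambda m}\sum_{n\ge0}A_{r(m,n)}f_n(\hat x),\qquad r(m,n)=\Big\lceil\frac{r-m-n}{R}\Big\rceil+36 .
\end{equation}
Since $X_n(z)\subseteq B(z,n+1)$, we have $\bar w(X_n(z))\lesssim e^{phn/2}w(z)$ and $\bar\sigma(X_n(z))\lesssim e^{p'hn/2}\sigma(z)$. Consequently, for any $g$ on $\cT$, and by H\"older's inequality,
\[\|\chi_{X_m}(x)g(\hat x)\|_{\bar Y}\lesssim e^{hm/2}\|g\|_Y,\qquad\|f_n\|_{\ell^p(w)}\lesssim e^{-(\lambda-h/2)n}\|f\|_{L^p(\bar w)} .\]
Summing over $m$ and $n$ in \eqref{eq:pointX}, with or without the supremum in $r$, gives the bounds for $\fN$ and $\fA$.

If $f=\theta\bar\sigma$, then $f_n=Ce^{-\lambda n+p'hn/2}\theta_n\sigma$, where $0\le\theta_n\le1$ and $\sum\theta_n\sigma\lesssim e^{-p'hn/2}\int\theta\bar\sigma$. Thus
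\[\|Mf_n\|_Y\lesssim e^{-(\lambda-h/2)n}\,\fS_Y(w)\Big(\int\theta\bar\sigma\,d\mu\Big)^{1/p},\]
and the bound for $\fS$ follows in the same way.
\end{proof}

\section{Proof of the result on the tree via a two-weight estimate}

\subsection{Weights on the binary tree}\label{subsec:core}
Let $\pi_\ell\in[\frac12k^{-2},2k^{-2}]$ for $\ell\ge1$. Let $\nu$ be the product measure on $\Omega=\{0,1\}^{\N}$ for which the $\ell$th letter equals $1$ with probability $\pi_\ell$. For $z\in\cB$, write $[z]$ for its cylinder, $\nu(z)=\nu([z])$, and $\langle\cdot\rangle_z$ for the $\nu$-average over $[z]$. Define
\[w(z)=k^{-p|z|}\nu(z)^{1-p},\qquad\text{so that}\quad\sigma(z)=k^{p'|z|}\nu(z).\]

On $\cB$, let $Df(z)=k^{-1}(f(z0)+f(z1))$. Let $Uf(z)$ be $k^{-1}$ times the value of $f$ at the parent of $z$, and $0$ at the root. Put
\[P_r=\sum_{\substack{m,n\ge0\\ m+n=r}}U^mD^n,\qquad P_*f=\sup_rP_rf .\]
The terms of $P_rf(z)$ involve different levels of $B(z,r)$, and together they cover the sphere. Hence, for $f$ supported on $\cB$ and $z\in\cB$,
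\begin{equation}\label{eq:sandwich}
k^{-r}\sum_{d(z,y)=r}f(y)\le P_rf(z)\le A_rf(z).
\end{equation}
We have $w(z0)+w(z1)\le2^pk^{p-2}w(z)\le(k/8)^pw(z)$, and therefore
\begin{equation}\label{eq:U}
w(\{U^mg>t\})\le(k/8)^{mp}\,w(\{g>k^mt\}),\qquad\|U^mg\|_{\ell^p(w)}\le8^{-m}\|g\|_{\ell^p(w)} .
\end{equation}

To $f$ we associate a sequence $F=(F_s)_{s\in\Z}$ of functions on $\Omega$. For $s\ge0$, let $F_s=f(z)/(k^s\nu(z))$ on each cylinder $[z]$ with $|z|=s$. For $s<0$, let $F_s=0$. Then
\begin{equation}\label{eq:F}
\|f\|_{\ell^p(w)}^p=\int_\Omega\|F\|_{\ell^p}^p\,d\nu,\qquad D^nf(z)=k^{|z|}\nu(z)\langle F_{|z|+n}\rangle_z .
\end{equation}
In particular $w(z)D^nf(z)^p=\nu(z)\langle F_{|z|+n}\rangle_z^p$. So $D$ is a contraction on $\ell^p(w)$, and by \eqref{eq:U} the operators $P_r$ are uniformly bounded on $\ell^p(w)$.

\begin{lemma}\label{lem:core}
Let $\kappa\in\{1,k\}$, $\Lambda>0$ and $\Lambda_r=\Lambda\kappa^{-r}$. Uniformly in the sequence $(\pi_\ell)$,
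\[\sum_{r\ge0}\Lambda_r^p\,w(\{P_rf>\Lambda_r\})\lesssim\|f\|_{\ell^p(w)}^p .\]
In particular, taking $\kappa=1$, the operator $P_*$ maps $\ell^p(w)$ to $\ell^{p,\infty}(w)$.
\end{lemma}

\begin{proof}
We first prove the estimate with $D^r$ in place of $P_r$. Fix $s\ge0$, and put $t_z=\Lambda_{s-|z|}/(k^{|z|}\nu(z))$ for $|z|\le s$. By \eqref{eq:F}, the pairs $(z,r)$ with $|z|+r=s$ contribute
\[\sum_{z\colon\langle F_s\rangle_z>t_z}\nu(z)t_z^p\lesssim\sum_{j\in\Z}2^{jp}\sum_{z\in Z_j}\nu(z),\qquad Z_j=\{z\colon\langle F_s\rangle_z>t_z,\ 2^j\le t_z<2^{j+1}\}.\]
Suppose that $v,z\in Z_j$ and that $z$ lies $n$ levels below $v$. If $\kappa=1$, then $\nu(z)\le2k^{-n}\nu(v)$, and there are at most $2^n$ such $z$. If $\kappa=k$, then $\frac12\le\nu(z)/\nu(v)\le(1-\frac12k^{-2})^n$, so $n\le2k^2$. In both cases the sum of $\nu(z)$ over all $z\in Z_j$ below $v$ is $\lesssim\nu(v)$.

The topmost elements of $Z_j$ have disjoint cylinders contained in $\{F_s^*>2^j\}$, where $F_s^*$ is the martingale maximal function. By Doob's inequality the contribution is $\lesssim\int F_s^p\,d\nu$. Summing over $s$ proves the estimate for $D^r$.

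If $P_rf(z)>\Lambda_r$, then $U^mD^nf(z)>2^{-m-1}\Lambda_{m+n}$ for some $m+n=r$. By \eqref{eq:U} and the first part, the sum in the Lemma is at most
\[\sum_m8^{-mp}\sum_n(k^m\Lambda_{m+n})^p\,w(\{D^nf>2^{-m-1}k^m\Lambda_{m+n}\})\lesssim\sum_m4^{-mp}\|f\|_{\ell^p(w)}^p.\qedhere\]
\end{proof}

The weak-type norm on $\cB$ thus does not detect the numbers $\pi_\ell$. A two-weight strong-type norm does.

\begin{mainlemma}\label{lem:main}
There are a function $u\colon\cB\to[0,1]$, independent of $a$, and numbers $\pi_\ell\in[\frac12k^{-2},2k^{-2}]$, each a fixed function of at most one entry of $a$, such that
\[\|P_*\|_{\ell^p(w)\to\ell^p(uw)}\approx1+\|\cM_a\|\qquad\text{and}\qquad\|P_*(\theta\sigma)\|^p_{\ell^p(uw)}\lesssim\sum_{\cB}\theta\sigma\quad(0\le\theta\le1).\]
\end{mainlemma}

The rays of $\cT$ convert this two-weight norm into a one-weight weak-type norm.

\begin{proof}[Proof of Proposition~\ref{prop:tree} assuming Main lemma~\ref{lem:main}]
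Extend $u$ to $\cT$ by zero, and extend $w$ by
\[w(z,m)=k^{mp}\max\{2^{-m},u(z)\}\,w(z).\]
Property (i) holds because $\nu(z)$ is a product of the numbers $\pi_\ell$ or $1-\pi_\ell$. The weights of neighbouring vertices are comparable, and $1\le w(z,m+1)/w(z,m)\le k^p$.

For $g$ on $\cB$, put $\tilde g(z,m)=k^{-m}g(z)$. Then
\[t^pw(\{\tilde g>t\})\approx\sum_{m\ge0}2^{-m}(k^mt)^p\,w(\{g>k^mt\})+\sum_{z\in\cB}u(z)w(z)\sum_{m\ge0\colon k^mt<g(z)}(k^mt)^p .\]
The innermost sum is $\approx g(z)^p$ if $g(z)>t$, and is empty otherwise. Taking the supremum over $t$ shows that
\begin{equation}\label{eq:ray}
\|g\|_{\ell^p(uw)}\lesssim\|\tilde g\|_Y\lesssim\|g\|_{\ell^p(uw)}+\|g\|_{\ell^{p,\infty}(w)}
\end{equation}
for $Y=\ell^{p,\infty}(w)$. For $Y=\ell^p(uw)$ this is trivial. If $f$ is supported on $\cB$, then $Mf(z,m)\ge k^{-m}P_*f(z)$ by \eqref{eq:sandwich}. So \eqref{eq:ray} and the Main lemma give the lower bound in (ii).

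For the upper bounds, let $\Sigma_rf(x)=k^{-r}\sum_{d(x,y)=r}f(y)$. Since $A_r=\sum_{s\ge0}k^{-s}\Sigma_{r-s}$, we may replace $A_r$ by $\Sigma_r$. Given $f$ on $\cT$, put $f_n(z)=k^{-n}f(z,n)$. Then $\|f_n\|_{\ell^p(w)}\le k^{-n}\|f\|_{\ell^p(w)}$, and \eqref{eq:sandwich} gives
\begin{equation}\label{eq:pointT}
\Sigma_rf(z,m)\le H'f(z,m)+k^{-m}\sum_{n\ge0}P_{r-m-n}f_n(z),\qquad H'f(z,m)=2\sup_nk^{-|m-n|}f(z,n).
\end{equation}

The operator $H'$ maps $\ell^p(w)$ to $\ell^p(uw)$, because $H'f\le2\sum_nf_n$ on $\cB$. It also maps $\ell^p(w)$ to $\ell^{p,\infty}(w)$. Indeed, $w(z,m)\le k^{p|m-n|}w(z,n)$, so for fixed $(z,n)$ the vertices $(z,m)$ with $k^{-|m-n|}f(z,n)>t$ have total weight $\lesssim t^{-p}f(z,n)^pw(z,n)$.

By \eqref{eq:pointT}, \eqref{eq:ray} and Lemma~\ref{lem:core},
\[\|Mf\|_Y\lesssim\|f\|_{\ell^p(w)}+\sum_n\|P_*f_n\|_{\ell^p(uw)} .\]
The Main lemma now gives the upper bound in (ii). It also gives $\fS_Y\lesssim1$: if $f=\theta\sigma$, then $f_n=k^{-n}\theta_n\sigma$ with $0\le\theta_n\le1$ and $\sum_{\cB}\theta_n\sigma\le\sum_{\cT}\theta\sigma$, because $\sigma(z,n)\le\sigma(z)$.

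To bound $\fA_Y$, it remains by \eqref{eq:pointT} to estimate the function $(z,m)\mapsto k^{-m}P_{r-m}g(z)$ in $Y$, uniformly in $r$. For $Y=\ell^p(uw)$, use the boundedness of $P_r$. For the weak norm, use $w(z,m)\le k^{mp}w(z)$ and
\[\sum_m(k^mt)^p\,w(\{P_{r-m}g>k^mt\})\lesssim\|g\|_{\ell^p(w)}^p,\]
which is Lemma~\ref{lem:core} with $\kappa=k$ and $\Lambda=k^rt$.
\end{proof}

\begin{remark}\label{rem:AO}
Let $X=\mathbb H^n$ and $\gamma=0$. Antezana and Ombrosi \cite{AO} proved that the weak type $(p,p)$ follows from a local $A_p$ condition and the estimate
\[\int_{E'}(A_r\chi_E)\,w\,d\mu\le Ce^{hr(\beta-1)}w(E)^{\beta/p}w(E')^{1-\beta/p}\qquad(r\ge1,\ E,E'\subseteq X),\]
for some $0<\beta<1$. They asked whether this estimate is necessary. It is not.

Take the weight $\bar w$ with $a=0$, for which the weak type holds. At level $s$, the values $\nu(z)$ lie between $(2k^2)^{-s}$ and $(1-\frac12k^{-2})^s$. By pigeonholing, there is an exponentially small $\varepsilon$ such that $Z=\{z\colon|z|=s,\ \varepsilon\le\nu(z)<2\varepsilon\}$ satisfies $\varepsilon\,\#Z\gtrsim1/s$. Take $E=\bigcup_{z\in Z}B(z,1)$, $E'=B(o,1)$ and $r=\lceil sR\rceil+2$. The left side is $\gtrsim k^{-s}\#Z$, and the right side is at most $C'k^{-s}(\#Z)^\beta s$. This is impossible for large $s$, since $\#Z$ grows exponentially.
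\end{remark}

\section{Spheres as convolutions}

Let $\|\cM_a\|_n$ be the norm of the operator \eqref{eq:Ma} restricted to $i,j,l\le n$. By monotone convergence, $\|\cM_a\|_n\uparrow\|\cM_a\|$. The Main lemma rests on the following fact about non-negative sequences $c$ on $\Z$.

\begin{lemma}[Coding]\label{lem:code}
For every $n$ there are integers $N,S$, a number $0<\eta\le1$, and sequences $\beta^b=(\beta^b_s)_{s=1}^{S-1}$, $1\le b\le N$, with the following properties. Each $\beta^b_s$ is either $0$ or $\eta$ times a prescribed entry of $a$. This prescription and $N,S,\eta$ depend only on $n$ and $p$. For every integer $q\ge1$, the functional
\[\cC_q(c)=\Big(\frac1N\sum_{b=1}^N\sup_{t\in\Z}\Big(\sum_s\beta_s^b\,c_{t+qs}\Big)^p\Big)^{1/p}\]
satisfies $\|\cM_a\|_n\le\sup_{\|c\|_{\ell^p}=1}\cC_q(c)\le\|\cM_a\|_n+3$.
\end{lemma}

\begin{proof}[Proof of Main lemma~\ref{lem:main} assuming Lemma~\ref{lem:code}]
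\textit{Step 1: Profiles.} Fix $n$. Choose an integer $\Delta$ such that $L:=4\Delta S<2^\Delta$, and put
\[g_\ell^b=\max\Big\{2^{-\Delta},\ 2^{-\ell},\ \max_s\beta_s^b\,2^{-|\ell-4\Delta s|}\Big\},\qquad0\le\ell\le L .\]
Then $g^b_0=1$, $g_L^b=2^{-\Delta}$ and $g^b_\ell\le1$. The ratio $g^b_\ell/g^b_{\ell-1}$ lies in $[\frac12,2]$. It depends on at most one entry of $a$, since $\beta_s^b$ affects $g_\ell^b$ only if $|\ell-4\Delta s|<\Delta$. Extend $g^b$ periodically in $b$, with period $N$, and let
\[\Psi_b(c)=\sup_{t\in\Z}\sum_{\ell=0}^Lg^b_\ell\,c_{t+2\ell},\qquad\cG_n(c)=\Big(\frac1N\sum_{b=1}^N\Psi_b(c)^p\Big)^{1/p}.\]
Bounding the maxima in $g^b_\ell$ by sums gives
\[\max\{\|c\|_{\ell^\infty},\cC_{8\Delta}(c)\}\le\cG_n(c)\le3\|c\|_{\ell^\infty}+3\cC_{8\Delta}(c).\]
Consequently,
\begin{equation}\label{eq:G}
\sup_{\|c\|_{\ell^p}=1}\cG_n(c)\approx1+\|\cM_a\|_n,\qquad\cG_n(c)\le\|c\|_{\ell^1}.
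\end{equation}

\textit{Step 2: Construction.} Let $J=J_n\ge k^{2L}$ be a large multiple of $N$, to be fixed in Step 4 independently of $a$. The $n$th stage consists of $J$ consecutive blocks of $L=L_n$ levels. It starts at level $\ell_n$, where $\ell_1=2$ and $\ell_{n+1}=\ell_n+J_nL_n$; note that $\ell_n\ge2n$. Set $\pi_1=\pi_2=k^{-2}$ and
\[\pi_{\ell_n+(b-1)L+\ell}=k^{-2}\,g^b_\ell/g^b_{\ell-1},\qquad1\le b\le J,\quad1\le\ell\le L .\]
The cylinders $\Omega_n=[0^{n-1}1]$ are disjoint. Let $V_{n,b}$ be the set of words $v$ of length $\ell_n+(b-1)L$ with $[v]\subseteq\Omega_n$. For $v\in V_{n,b}$,
\begin{equation}\label{eq:plateau}
\nu(v1^\ell)=k^{-2\ell}g^b_\ell\,\nu(v),\qquad0\le\ell\le L .
\end{equation}
Define $u(v1^L)=J^{-1}k^{2L}2^{-\Delta(p-1)}$ for these $v$, and $u=0$ elsewhere. Then $u\le1$, the function $u$ does not depend on $a$, and
\begin{equation}\label{eq:uw}
(uw)(v1^L)=J^{-1}k^{pL}w(v).
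\end{equation}

\textit{Step 3: The convolution.} Let $v\in V_{n,b}$ and $t=|v|+r-L$. By \eqref{eq:F} and \eqref{eq:plateau}, if $0\le\ell\le L$ and $r-L+\ell\ge0$, then
\begin{equation}\label{eq:conv}
U^{L-\ell}D^{r-L+\ell}f(v1^L)=k^{|v|-L}\nu(v)\,g_\ell^b\,\langle F_{t+2\ell}\rangle_{v1^\ell}.
\end{equation}
Moreover, $(uw)(v1^L)\,(k^{|v|-L}\nu(v))^p=\nu(v)/J$ by \eqref{eq:uw}.

Let $c$ be finitely supported, and choose $f$ so that $F_s=c_{s-s_0}\chi_{\Omega_n}$. If $s_0$ is large, every relevant $t$ corresponds to a radius $r\ge L$. Then \eqref{eq:conv} gives
\[\|P_*f\|^p_{\ell^p(uw)}\ge\nu(\Omega_n)\,\cG_n(c)^p,\qquad\|f\|_{\ell^p(w)}^p=\nu(\Omega_n)\|c\|_{\ell^p}^p .\]
By \eqref{eq:G}, this proves the lower bound.

For general $f$, the terms of $P_rf(v1^L)$ not covered by \eqref{eq:conv} add up to at most $k^{-L}\sum_{m\ge1}U^mD_*f(v)$, where $D_*f=\sup_jD^jf$. Therefore
\begin{equation}\label{eq:split}
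\|P_*f\|_{\ell^p(uw)}\le\Big(\sum_nI_n\Big)^{1/p}+\sum_{m\ge1}\Big(\sum_nI_{n,m}\Big)^{1/p},
\end{equation}
where
\[I_n=\frac1J\sum_{b=1}^J\sum_{v\in V_{n,b}}\nu(v)\sup_t\Big(\sum_{\ell=0}^Lg^b_\ell\langle F_{t+2\ell}\rangle_{v1^\ell}\Big)^p,\qquad
I_{n,m}=\frac1J\sum_{b=1}^J\sum_{v\in V_{n,b}}w(v)\,(U^mD_*f(v))^p .\]

\textit{Step 4: The upper bounds.} By \eqref{eq:F}, $w(z)D_*f(z)^p\le\int_{[z]}\|F\|_{\ell^p}^p\,d\nu$. The $m$th ancestors of the elements of $V_{n,b}$ lie on one level, and their cylinders are contained in $\Omega_n$ if $m\le n$. By \eqref{eq:U}, we get $I_{n,m}\le8^{-mp}\int_{\Omega_n}\|F\|_{\ell^p}^p\,d\nu$ for $n\ge m$. For $n<m$ the same holds with $\Omega$ in place of $\Omega_n$. Thus $\sum_nI_{n,m}\le m8^{-mp}\|f\|^p_{\ell^p(w)}$, and the last term of \eqref{eq:split} is $\lesssim\|f\|_{\ell^p(w)}$.

In $I_n$ we replace the averages over $[v1^\ell]$ by averages over $[v]$. Let $\E_b$ be the conditional expectation given the first $\ell_n+(b-1)L$ letters. Since $\nu(v)\le(2k^2)^L\nu(v1^\ell)$, Jensen's inequality gives
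\[\nu(v)\,\big|\langle F_s\rangle_{v1^\ell}-\langle F_s\rangle_v\big|^p\le(2k^2)^L\int_{[v]}|\E_{b+1}F_s-\E_bF_s|^p\,d\nu .\]
As $g^b_\ell\le1$, it follows that
\[I_n\lesssim\frac1J\sum_{b=1}^J\int_{\Omega_n}\Psi_b(\E_bF)^p\,d\nu+\frac{(L+1)^p(2k^2)^L}{J}\sum_s\sum_{b=1}^J\int_{\Omega_n}|\E_{b+1}F_s-\E_bF_s|^p\,d\nu .\]
The function $\Psi_b^p$ is convex, so the first term is at most $\int_{\Omega_n}\cG_n(F)^p\,d\nu$.

For the second term we use Burkholder's inequality \cite{Bu}, which says that
\[\Big\|\Big(\sum_b|\E_{b+1}\phi-\E_b\phi|^2\Big)^{1/2}\Big\|_{L^p(\nu)}\le C_p\|\phi\|_{L^p(\nu)} .\]
Apply it to $\phi=F_s\chi_{\Omega_n}$, and use H\"older's inequality in $b$ if $p<2$. The sum over $b$ is then $\lesssim J^{\max\{0,1-p/2\}}\int_{\Omega_n}F_s^p\,d\nu$. We now fix $J$ so that $J^{\min\{1,p/2\}}\ge(L+1)^p(2k^2)^L$. The second term is then $\lesssim\int_{\Omega_n}\|F\|_{\ell^p}^p\,d\nu$. Altogether,
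\begin{equation}\label{eq:final}
\|P_*f\|^p_{\ell^p(uw)}\lesssim\|f\|^p_{\ell^p(w)}+\sum_n\int_{\Omega_n}\cG_n(F)^p\,d\nu .
\end{equation}
With \eqref{eq:G}, this proves the upper bound for the norm.

Finally let $f=\theta\sigma$. Then $F_s=k^{(p'-1)s}\theta_s$, where $0\le\theta_s\le1$ is the restriction of $\theta$ to level $s$, viewed as a function on $\Omega$. Put $\Theta=\sum_sk^{p's}\theta_s$, so that $\int\Theta\,d\nu=\sum_{\cB}\theta\sigma$. Pointwise,
\[\|F\|_{\ell^1}\le\sum_{k^{p's}\le\Theta}k^{(p'-1)s}+\sum_{k^{p's}>\Theta}k^{-s}\,k^{p's}\theta_s\lesssim\Theta^{1/p}.\]
The testing estimate follows from \eqref{eq:final} and the second part of \eqref{eq:G}.
\end{proof}

\section{Coding of an arbitrary maximal operator}

It remains to prove Lemma~\ref{lem:code}. We use the fact that a non-zero integer is a difference of two powers of $2$ in at most one way.

\begin{proof}[Proof of Lemma~\ref{lem:code}]
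We may take $q=1$. Indeed, split $c$ into its restrictions to the residue classes modulo $q$. Then $\cC_q(c)^p$ is at most the sum of the values of $\cC_1^p$ on these $q$ sequences, with equality if only one class is used. So the supremum does not depend on $q$.

Choose integers $K\ge n^{1+8p}$ and $Q\ge(n^7K^2)^{p'}$, and put $\eta=n^{1/p}Q^{-1/p'}\le1$. Split $B=\{2,4,\dots,2^{nQ}\}$ into sets $B_1,\dots,B_n$ of size $Q$. Let $\tau_{m,j}$, for $m\le K$ and $j\le n$, be distinct powers of $2$ larger than $2^{nQ}$. We define $N=nK$ sequences, indexed by $i\le n$ and $m\le K$:
\[\beta^{i,m}=\eta\sum_{j,l\le n}a_{ijl}\,\chi_{B_l+\tau_{m,j}} .\]
The sets in the sum are disjoint, so the sequences have the required form for a large enough $S$.

For $\tau\in\Z$, let $c(\tau)\in\R^n$ have the coordinates $c(\tau)_l=Q^{-1/p'}\sum_{s\in B_l+\tau}c_s$. By H\"older's inequality, $\|c(\tau)\|_{\ell^p}\le\|c\chi_{B+\tau}\|_{\ell^p}$. The number $\cC_1(c)$ is the supremum, over all integers $t_{i,m}$, of
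\begin{equation}\label{eq:W}
\Big(\frac1K\sum_{i,m}W_{i,m}^p\Big)^{1/p},\qquad W_{i,m}=\sum_{j,l}a_{ijl}\,c(t_{i,m}+\tau_{m,j})_l .
\end{equation}

For the lower bound, let $x\in\R^n$ be non-negative, and take $c=Q^{-1/p}\sum_lx_l\chi_{B_l}$. Then $\|c\|_{\ell^p}=\|x\|_{\ell^p}$ and $c(0)=x$. Choose $t_{i,m}=-\tau_{m,j}$, where $j$ maximizes $\sum_la_{ijl}x_l$. Then $W_{i,m}\ge\cM_ax(i)$; here and below $\cM_a$ is restricted to indices at most $n$.

For the upper bound, let $\|c\|_{\ell^p}=1$ and fix the $t_{i,m}$. Let $T$ be the set of all numbers $t_{i,m}+\tau_{m,j}$, so that $\#T\le n^2K$. Distinct translates of $B$ share at most one point. Hence at most $n^4K^2$ points belong to more than one of the sets $B+\tau$, $\tau\in T$. Replace $c$ by $0$ at these points. This changes \eqref{eq:W} by at most $n^7K^2Q^{-1/p'}\le1$, and afterwards
\[\sum_{\tau\in T}\|c(\tau)\|_{\ell^p}^p\le1 .\]

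Call $\tau\in T$ heavy if $\|c(\tau)\|_{\ell^p}>n^{-3}$; there are at most $n^{3p}$ such $\tau$. Call $(i,m)$ exceptional if $t_{i,m}+\tau_{m,j}$ is heavy for two values of $j$. The difference of these two heavy numbers determines $m$, so there are at most $n^{1+6p}$ exceptional pairs. Since $W_{i,m}\le n^2$, they contribute at most $(n^{1+8p}/K)^{1/p}\le1$ to \eqref{eq:W}.

For every other pair,
\[W_{i,m}\le\max_{\tau\in T}\cM_a(c(\tau))(i)+\frac1n .\]
The term $1/n$ contributes at most $1$ to \eqref{eq:W}, and
\[\sum_i\max_{\tau\in T}\cM_a(c(\tau))(i)^p\le\|\cM_a\|_n^p\sum_{\tau\in T}\|c(\tau)\|^p_{\ell^p}\le\|\cM_a\|_n^p .\]
Thus $\cC_1(c)\le\|\cM_a\|_n+3$. This proves the Lemma, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
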